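\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\extd}{{\rm d}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Mor}{{\rm Mor}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\qn}{\widehat\nabla}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\cdiv}{\operatorname{div}}
\newcommand{\dn}{\nabla\mkern-12mu\nabla}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Obstructions to a conserved quantum Einstein tensor]{Obstructions to a conserved Einstein tensor in quantum Riemannian geometry}
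\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum Riemannian geometry, Einstein tensor, Bianchi identity, anomaly, DG category, Poisson geometry, quantum spacetime}

\begin{abstract}
We show that quantum Riemannian geometry admits no general definition of an Einstein tensor which has zero divergence and the correct classical limit. We compute the anomaly in the contracted Bianchi identity at first order in the deformation parameter and give three geometries where no correction term cancels it. In the first, no real conserved tensor quantises the Einstein tensor on any open set. The second is an exact extension of the bicrossproduct model, where a residue obstructs real conserved tensors. The third is a Lorentzian cosmology where the obstruction needs no reality condition and survives any reordering of the divergence by the braiding. Conversely, without reality a conserved tensor exists to all orders if the classical curvature and its derivatives annihilate no covector. We also show that the first order anomaly disappears when conservation means being a closed morphism in the DG category of connections.
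\end{abstract}

\maketitle

\section{Introduction}

Quantum Riemannian geometry \cite{Book} describes a space by an algebra $A$ with differential forms, a metric $\cg\in\Omega^1\tens_A\Omega^1$ and a torsion free, metric compatible bimodule connection $\qn$. To couple such a geometry to matter one needs an Einstein tensor. With this aim, Beggs and Majid \cite{BM} placed both Bianchi identities in a DG category of connections. They left open the last classical step, which is to contract the second identity and so obtain a conserved tensor.

The usual form of the problem asks for $\widehat G\in\Omega^1\tens_A\Omega^1$ which reduces to the Einstein tensor in the classical limit, is preferably real in the same sense as the metric, and obeys
\begin{equation}\label{cons}
\Div\widehat G:=((\ ,\ )\tens\id)\qn\widehat G=0 .
\end{equation}
Candidates have been studied for the two-dimensional bicrossproduct model \cite{BMgra}, for spherically symmetric spacetimes at semiclassical order \cite{FM} and for geometries over $\mathbb F_2$ \cite{MP,MaF2}. There is related recent work on the Einstein condition for quantum flag manifolds \cite{Mat} and on Bianchi identities over triangular Hopf algebras \cite{Asc}. The 2026 survey \cite{MaIV} reports that no convincing definition obeying (\ref{cons}) is known, and leaves open whether (\ref{cons}) is the right requirement.

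We show that the problem has no general solution. We do not test particular formulae. Instead we construct quantum Riemannian geometries on which no tensor has the required properties.
\begin{itemize}
\item Theorem~\ref{local}: in each dimension $n\ge3$ there is a semiclassical geometry with quantum symmetric metric such that no real conserved tensor has the Einstein tensor as its limit, even on an arbitrarily small open set.
\item Theorem~\ref{exact}: in each dimension $n\ge3$ there is an associative deformation to all orders, built on the bicrossproduct model, with no real conserved tensor having this limit.
\item Theorem~\ref{cosmo}: in each dimension $n\ge4$ there is a semiclassical geometry, Lorentzian or Riemannian, with quantum symmetric metric and with no conserved tensor at all having this limit. This stays true however braidings are inserted in (\ref{cons}).
\end{itemize}
In the last two cases the functions are Laurent polynomials in one coordinate, and the obstruction is a residue. If all smooth functions are allowed, it excludes every natural, scale invariant construction.

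We also prove positive results. Theorem~\ref{generic} shows that if reality is given up, then (\ref{cons}) has a natural solution to all orders unless the classical limit has an infinitesimally parallel covector. Theorem~\ref{form} shows that every semiclassical geometry of Section~\ref{semi} has a canonical Einstein \emph{form}, which is real, symmetric and closed in the DG category of \cite{BM}. This suggests closedness as the replacement for (\ref{cons}).

Two questions remain open. We do not know a counterexample which both exists to all orders and has $\wedge\cg=0$. Nor do we know if the Einstein form always extends beyond first order; Proposition~\ref{cartan} gives an exact conservation law under further hypotheses.

Section~\ref{prelim} fixes notation. Section~\ref{semi} constructs the semiclassical geometries and computes the anomaly, Section~\ref{exist} contains the existence results, and Section~\ref{counter} the counterexamples. The exact model in Section~\ref{bicross} can be read directly after Section~\ref{prelim}.

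\section{Preliminaries}\label{prelim}

We work over $\C$ and follow \cite{BM,Book}. Let $(\Omega,\extd,\wedge)$ be a differential calculus on $A$ and write $V=\Omega^1$. A \emph{quantum metric} is an element $\cg\in V\tens_AV$ with a bimodule map $(\ ,\ ):V\tens_AV\to A$ such that
\[ ((\xi,\ )\tens\id)\cg=\xi=(\id\tens(\ ,\xi))\cg,\qquad \xi\in V.\]
Then $\cg$ is central and $V$ is finitely generated projective on each side. The metric is \emph{quantum symmetric} if $\wedge\cg=0$. A \emph{bimodule connection} $\qn:V\to V\tens_AV$ obeys
\[ \qn(a\xi)=\extd a\tens\xi+a\qn\xi,\qquad \qn(\xi a)=(\qn\xi)a+\sigma(\xi\tens\extd a)\]
for a bimodule map $\sigma$, and acts on tensor products by $\qn\tens\id+\sigma_{12}(\id\tens\qn)$. It is a \emph{quantum Levi-Civita connection} (QLC) if $\wedge\qn=\extd$ and $\qn\cg=0$. A \emph{quantum Riemannian geometry} is a calculus with a quantum metric and a QLC. Differentiating $\xi a$ and $a\cg=\cg a$ gives
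\begin{equation}\label{sig}
\wedge\sigma=-\wedge,\qquad \sigma_{12}\sigma_{23}(\cg\tens\xi)=\xi\tens\cg .
\end{equation}
For a $*$-calculus put $(\xi\tens\eta)^\dagger=\eta^*\tens\xi^*$. A tensor is \emph{real} if it is fixed by $\dagger$, and \emph{conserved} if it obeys (\ref{cons}). The geometry is \emph{real} if $\cg$ is real and $\qn(\xi^*)=\sigma((\qn\xi)^\dagger)$.

The DG category ${}_A\mathcal G$ of \cite{BM} has left modules with connection as objects. The space $\Mor_k(E,F)$ consists of the left module maps $\phi:E\to\Omega^k\tens_AF$, composition uses $\wedge$, and the differential is
\[ \dn\phi=(\extd\tens\id+(-1)^k\id\wedge\nabla_F)\phi-(\id\wedge\phi)\nabla_E .\]
By \cite[Thm.~3.2]{BM}, $\dn(\phi\circ\psi)=\phi\circ\dn\psi+(-1)^{|\psi|}\dn\phi\circ\psi$, and the curvature $R_E\in\Mor_2(E,E)$ obeys the second Bianchi identity $\dn R_E=0$.

On a pseudo-Riemannian manifold $(M,g)$ we write $\nabla$ for the Levi-Civita connection, $\cdiv$ for the divergence on the first index and $G$ for the Einstein tensor. Indices are moved with $g$. The operator $R_{dk}=[\nabla_d,\nabla_k]$ acts on all tensors, with $(R_{dk}\xi)_a=R_{dka}{}^m\xi_m$ and ${\rm Ric}_{km}=g^{da}R_{dkam}$.

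\begin{definition}\label{deform}
Let $\K$ be $\C[[\lambda]]$ or $\C[\lambda]/(\lambda^2)$, with $\lambda^*=-\lambda$. A deformation of $(M,g)$ is a quantum Riemannian geometry on the space of power series, respectively truncated power series, in $\lambda$ of complex forms on $M$, whose structure maps are $\K$-linear and reduce to the classical ones modulo $\lambda$. In the truncated case we call it semiclassical. A quantisation of a classical $m$-tensor is an element of $V^{\tens_Am}$ reducing to it.
\end{definition}

A semiclassical deformation is an associative quantum Riemannian geometry over $\C$ in its own right, so a general definition of $\widehat G$ must apply to it. Coefficients are smooth unless stated otherwise. If $M=\R_+\times M'$ with $M'$ compact, we say \emph{Laurent coefficients} when we use only Laurent polynomials in the first coordinate over $C^\infty(M')$.

A construction of tensors on deformations is \emph{natural} if it commutes with $\K$-linear isomorphisms. It is \emph{scale invariant} if, like $G$, it is unchanged when the metric is multiplied by a positive constant. We use the standard fact that a $\K$-linear map from a $\lambda$-adically complete module to a topologically free one is bijective if it is so modulo $\lambda$.

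\begin{lemma}\label{lift}
In any deformation, $\wedge:\ker(1+\sigma)\to\Omega^2$ is an isomorphism. We denote its inverse by $i$.
\end{lemma}
\begin{proof}
Modulo $\lambda$, $\sigma$ is the flip. Hence $j=\sigma(\sigma^2)^{-1/2}$ is defined by the binomial series, and $j^2=1$, $\wedge j=-\wedge$. The direct summand $\ker(1+j)$ reduces to the antisymmetric tensors, so $\wedge$ maps it bijectively to $\Omega^2$. It contains $\ker(1+\sigma)$ and is preserved by $\sigma$, so (\ref{sig}) shows that the two kernels agree.
\end{proof}

\section{The anomaly at semiclassical order}\label{semi}

In this section $\lambda^2=0$ and $\pi$ is a real Poisson bivector on $(M,g)$. We need a version of the semiquantisation in \cite{BMpoi}, which supplies the pattern for the corrected wedge product and metric below. That paper starts from an ordinary connection compatible with $\pi$. Our examples require a general contravariant connection, so we give the construction in full.

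\subsection{Tensors and forms}
Let $\CT^m$ be the complex covariant $m$-tensors and $\tau$ the flip on $\CT^2$. Put
\begin{equation}\label{Lam}
\Lambda^{klm}=\tfrac12(\nabla^m\pi^{kl}-\nabla^k\pi^{lm}+\nabla^l\pi^{mk}),\qquad (\Lambda^k\xi)_m=\Lambda^{kl}{}_m\xi_l ,
\end{equation}
and extend $\Lambda^k$ to a derivation of the tensor algebra which vanishes on functions. Then $\Lambda^kg=0$ and
\begin{equation}\label{tor}
\Lambda^{kl}{}_d-\Lambda^{lk}{}_d=\nabla_d\pi^{kl}.
\end{equation}
Thus $\pi^{kl}\nabla_l+\Lambda^k$ is the metric contravariant connection of \cite{Haw}. Define
\begin{align*}
\Pi(S,T)&=\pi^{kl}\nabla_kS\tens\nabla_lT+\nabla_kS\tens\Lambda^kT-\Lambda^kS\tens\nabla_kT,\\
X^k_d&=\nabla_d\Lambda^k+\pi^{kl}R_{dl},\qquad H_d=R_{dk}\tens\Lambda^k-\Lambda^k\tens R_{dk}.
\end{align*}
The $X^k_d$ are pointwise derivations of the tensor algebra. On 2-tensors we also set
\[ X(\eta\tens\xi)=\eta_k\,\extd x^d\tens X^k_d\xi,\qquad w=\wedge X,\qquad \Phi=1-\tfrac\lambda2X .\]

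\begin{lemma}\label{key}
For all tensors $S,T$, with $d$ denoting the index created by $\nabla$,
\begin{multline*}
\nabla_d\Pi(S,T)-\Pi(\nabla S,T)_d-\Pi(S,\nabla T)_d\\
=\nabla_kS\tens X^k_dT-X^k_dS\tens\nabla_kT+H_d(S\tens T).
\end{multline*}
\end{lemma}
\begin{proof}
On the left, $\Lambda$ also acts on the index $d$. The resulting terms, together with the derivative of $\pi$, give $(\nabla_d\pi^{kl}+\Lambda^{lk}{}_d-\Lambda^{kl}{}_d)\nabla_kS\tens\nabla_lT$, which vanishes by (\ref{tor}). All second derivatives combine into commutators, leaving
\begin{multline*}
\pi^{kl}(R_{dk}S\tens\nabla_lT+\nabla_kS\tens R_{dl}T)\\
+\nabla_kS\tens(\nabla_d\Lambda^k)T-(\nabla_d\Lambda^k)S\tens\nabla_kT+H_d(S\tens T).
\end{multline*}
This is the right hand side.
\end{proof}

Since $\Pi$ is a sum of products of two derivations, it is a Hochschild cocycle, and
\[ S\bullet T=S\tens T+\tfrac\lambda2\Pi(S,T)\]
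is associative. Let $A=\CT^0[\lambda]$ and $V=\CT^1[\lambda]$. The product identifies $V^{\tens_Am}$ with $\CT^m[\lambda]$, because it does so modulo $\lambda$. Permutations and contractions commute with $\nabla_k$ and $\Lambda^k$. They are therefore bimodule maps, and their tensor products over $A$ with identity maps are the classical ones. The same holds for $\lambda$ times any bundle map. In particular $\Phi$ is a bimodule map.

\begin{proposition}\label{calc}
We have $w\tau=w$. The bimodule $V$ extends to a $*$-calculus on $\Omega(M)[\lambda]$, with undeformed $\extd$, whose product on $V\tens_AV$ is $\wedge_\lambda=\wedge\Phi^{-1}$.
\end{proposition}
\begin{proof}
For functions $a,a'$ and a 1-form $\xi$, Lemma~\ref{key} gives
\begin{equation}\label{three}
\begin{aligned}
\extd\Pi(a,a')&=\Pi(\extd a,a')+\Pi(a,\extd a'),\\
\extd\Pi(a,\xi)&=\wedge\Pi(\extd a,\xi)+\Pi(a,\extd\xi)+w(\extd a\tens\xi),\\
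\extd\Pi(\xi,a)&=\Pi(\extd\xi,a)-\wedge\Pi(\xi,\extd a)-w(\extd a\tens\xi).
\end{aligned}
\end{equation}
Applying $\extd$ to the first line and using the other two shows that $w(\extd a\tens\extd a')=w(\extd a'\tens\extd a)$.

For forms of any degree, let $\wedge\Pi$ denote $\Pi$ with $\wedge$ in place of $\tens$, let $\iota_k$ be the interior product with $\partial_k$, and put
\[ \{\omega,\eta\}=\wedge\Pi(\omega,\eta)-(-1)^{|\omega|}w(\extd x^k\tens\extd x^l)\wedge\iota_k\omega\wedge\iota_l\eta .\]
This is a real, graded antisymmetric biderivation. So $\omega\wedge_\lambda\eta=\omega\wedge\eta+\frac\lambda2\{\omega,\eta\}$ is associative, and complex conjugation is a $*$-structure. The expression $\extd\{\omega,\eta\}-\{\extd\omega,\eta\}-(-1)^{|\omega|}\{\omega,\extd\eta\}$ is again a graded derivation in each argument. By (\ref{three}) it vanishes on $(a,a')$, $(a,\extd a')$ and $(\extd a,a')$. It vanishes on $(\extd a,\extd a')$ because $\{\extd a,\extd a'\}=\extd\{a,\extd a'\}$. Hence it is zero, which is the Leibniz rule.
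\end{proof}

\subsection{The connection and the divergence}

\begin{theorem}\label{qlc}
Let $b$ be a real antisymmetric 2-tensor with
\begin{equation}\label{compat}
\nabla_db=\tfrac12H_dg .
\end{equation}
Then $\cg=g+\lambda b$, $\qn=\Phi\nabla$ and $\sigma=\Phi^2\tau$ define a real semiclassical deformation of $(M,g)$. The metric is quantum symmetric if and only if $\wedge b+\frac12w(g)=0$. On 2-tensors,
\begin{equation}\label{ontwo}
\qn_dT=\nabla_dT-\tfrac\lambda2(X^k_d\nabla_kT+H_dT).
\end{equation}
\end{theorem}
\begin{proof}
The bimodule map $T\mapsto(g^{da}-\lambda b^{da})T_{da}$ is inverse to $\cg$. By Lemma~\ref{key},
\begin{align*}
\nabla(a\bullet\xi)&=\extd a\bullet\xi+a\bullet\nabla\xi+\tfrac\lambda2X(\extd a\tens\xi),\\
\nabla(\xi\bullet a)&=\nabla\xi\bullet a+\tau(\xi\bullet\extd a)-\tfrac\lambda2X(\extd a\tens\xi).
\end{align*}
Applying $\Phi$ gives the two Leibniz rules, with $\sigma=(1-\lambda X)\tau$. There is no torsion since $\wedge_\lambda\qn=\wedge\nabla=\extd$.

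By definition, the $d$-component of $\qn(\xi\bullet\eta)$ is
\[ (\nabla\xi\bullet\eta+\tau_{12}(\xi\bullet\nabla\eta))_d-\tfrac\lambda2(X^k_d\nabla_k\xi\tens\eta+\xi\tens X^k_d\nabla_k\eta)-\lambda X^k_d\xi\tens\nabla_k\eta .\]
By Lemma~\ref{key}, the first bracket is
\[ \nabla_d(\xi\bullet\eta)-\tfrac\lambda2\big(\nabla_k\xi\tens X^k_d\eta-X^k_d\xi\tens\nabla_k\eta+H_d(\xi\tens\eta)\big).\]
The terms containing $X$ add up to $-\frac\lambda2X^k_d\nabla_k(\xi\tens\eta)$, which proves (\ref{ontwo}). Hence $\qn\cg=0$ is (\ref{compat}). Also $\wedge_\lambda\cg=\lambda(\wedge b+\frac12w(g))$.

Finally $T^\dagger=\tau\overline T$, where the bar also changes the sign of $\lambda$. So $\cg$ is real and
\begin{equation}\label{realphi}
\sigma((\Phi T)^\dagger)=\Phi^2\Phi^{-1}\overline T=\Phi\overline T .
\end{equation}
For $T=\nabla\xi$ this is the reality of $\qn$.
\end{proof}

\begin{corollary}[Anomalous Bianchi identity]\label{anom}
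In the geometry of Theorem~\ref{qlc}, every quantisation $\widehat G=G+\lambda G_1$ of the Einstein tensor has $\Div\widehat G=\lambda(\cdiv G_1+\CA)$, where
\begin{equation}\label{A}
\CA_c=-b^{da}\nabla_dG_{ac}-\tfrac12g^{da}(X^k_d\nabla_kG+H_dG)_{ac}.
\end{equation}
A real conserved quantisation exists if and only if $\CA$ is the divergence of a real antisymmetric tensor. In particular, $\cdiv\CA=0$ is necessary.
\end{corollary}
\begin{proof}
Contract (\ref{ontwo}) with the inverse metric and use $\cdiv G=0$. The condition $\widehat G^\dagger=\widehat G$ says that $G_1$ has antisymmetric real part and symmetric imaginary part. Since $\CA$ is real, the criterion follows. The double divergence of an antisymmetric tensor vanishes.
\end{proof}

\section{Existence results}\label{exist}

\subsection{Conserved tensors without reality}
Regard $\nabla^jR$ as a bundle map $\CT^1\to\CT^{j+3}$, with metric transpose $(\nabla^jR)^t$, and put
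\[ N_m=\sum_{j=0}^m(\nabla^jR)^t\,\nabla^jR:\CT^1\to\CT^1 .\]
In Riemannian signature, $N_m$ is invertible exactly when no nonzero covector is annihilated by $R,\dots,\nabla^mR$. The next proof uses the familiar principle that a generic underdetermined operator has a differential right inverse \cite[\S2.3.8]{Gro}.

\begin{theorem}\label{generic}
Fix $m\ge0$. On the class of deformations, semiclassical or to all orders, whose classical limit has $N_m$ invertible, there is a natural conserved quantisation of the Einstein tensor. For $m=0$ it is also scale invariant.
\end{theorem}
\begin{proof}
Classically there are differential operators $P_j$ with $P_j\nabla\xi=(\nabla^jR)\xi$. Indeed $P_0=(1-\tau_{12})\nabla$, and the identity $(\nabla^{j+1}R)\xi=\nabla((\nabla^jR)\xi)-(\id\tens\nabla^jR)\nabla\xi$ gives $P_{j+1}$. So
\[ L=N_m^{-1}\sum_{j=0}^m(\nabla^jR)^tP_j\]
obeys $L\nabla=\id$. Taking formal adjoints, $Q=-L^*$ obeys $\cdiv Q=\id$. Fix expressions for $G$, $N_m$ and $Q$ in terms of $g$, $R$, $\nabla$, tensor products, adjacent transpositions, adjacent contractions and, for $Q$, the tensor $N_m^{-1}$.

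Each ingredient has a natural quantisation. We use $\cg$, $\qn$, $\tens_A$, $\sigma$ and $(\ ,\ )$, and for the curvature the tensor $(\id\tens i\tens\id)(\id\tens R_V)\cg$, with $i$ from Lemma~\ref{lift}. This reduces to the Riemann tensor up to a constant and a permutation. The space $V\tens_AV$ is a $\lambda$-adically complete algebra with product $\id\tens(\ ,\ )\tens\id$ and unit $\cg$, so the quantisation of $N_m$ is invertible in it.

Substitution gives a quantisation $G'$ of $G$ and a $\K$-linear map $\widehat Q:V\to V\tens_AV$ with $\Div\widehat Q\equiv\id$ modulo $\lambda$. Set
\[ \widehat G=G'-\widehat Q\sum_{k\ge0}(1-\Div\widehat Q)^k\Div G' .\]
The series converges $\lambda$-adically and $\Div\widehat G=0$. Since $\Div G'\equiv\cdiv G=0$ modulo $\lambda$, the tensor $\widehat G$ quantises $G$. Every step is natural. For $m=0$ the expressions for $G$ and $Q\cdiv$ are homogeneous of degree zero in the metric, and so are their quantisations.
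\end{proof}

\subsection{The Einstein form}
Let $M$ be oriented, of dimension $n$. Classically $G$ is equivalent to the map $E_0:\Omega^1\to\Omega^{n-1}$ defined by $\eta\wedge E_0(\xi)=\langle G,\eta\tens\xi\rangle{\rm vol}$, and $\cdiv G=0$ is equivalent to $\dn E_0=0$. This form of the identity has no first order anomaly.

\begin{theorem}\label{form}
In the geometry of Theorem~\ref{qlc} there is a unique $E\in\Mor_{n-1}(V,A)$ such that
\[ \CE(\beta):=\int_M(\id\wedge_\lambda E)\beta=\int_M\langle G,\Phi^{-1}\beta\rangle\,{\rm vol}\]
for all compactly supported $\beta\in V\tens_AV$. It reduces to $E_0$, and it is closed, symmetric and real in the sense that
\[ \dn E=0,\qquad (\id\wedge_\lambda E)\,i=0,\qquad \CE(\sigma(\beta^\dagger))=\CE(\beta)^* .\]
\end{theorem}
\begin{proof}
If $\phi_0+\lambda\phi_1$ is a left module map between our modules of tensors or forms, then $\phi_0$ is a bundle map and $\phi_1$ is a differential operator of order at most one. If such a map takes values in $\Omega^n$ and has zero integral on all compactly supported sections, then it vanishes. Indeed $\phi_0=0$, so $\phi_1$ is a bundle map, and then $\phi_1=0$. This proves uniqueness.

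As $V$ is projective, $E_0$ lifts to a left module map $E'$. After integration by parts,
\[ \int(\id\wedge_\lambda E')\beta-\int\langle G,\Phi^{-1}\beta\rangle{\rm vol}=\lambda\int\langle U,\beta\rangle{\rm vol}\]
for some $U\in\CT^2$. Subtracting from $E'$ the classical map associated to $\lambda U$ gives $E$.

For compactly supported $\xi$, Stokes' theorem and $\qn=\Phi\nabla$ give
\[ \int(\dn E)(\xi)=-\CE(\qn\xi)=-\int\langle G,\nabla\xi\rangle{\rm vol}=0 ,\]
so $\dn E=0$. If $\beta$ is antisymmetric then $w(\beta)=0$, so $X\beta$ is symmetric and $\sigma\Phi\beta=-\Phi\beta$. Hence $i(\wedge\beta)=\Phi\beta$. Since $G$ is symmetric, $\CE\circ i=0$, and therefore $(\id\wedge_\lambda E)i=0$. Reality follows from (\ref{realphi}).
\end{proof}

The integrated law $\CE(\qn\xi)=0$ has an exact counterpart, in which the second Bianchi identity is contracted with the trace of \cite{BM}. Recall that an $n$-cycle is a closed graded trace $\int:\Omega^n\to\C$. By \cite[Lemma~4.1, Prop.~4.2]{BM}, it defines a trace $\Tr_{\int}$ on $\Mor_n(V,V)$ which vanishes on $\dn\Mor_{n-1}(V,V)$.

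For a left module $F$ with connection, define $c\in\Mor_1(F,V\tens_AF)$ by $c(f)=\cg\tens f$. For $\beta\in V\tens_AV$, define $m_\beta\in\Mor_1(V,V\tens_AV)$ by $m_\beta(\eta)=\sigma_{12}(\eta\tens\beta)$.

\begin{proposition}\label{cartan}
Suppose that a quantum Riemannian geometry has an $n$-cycle, $n\ge3$, and a left module map $\epsilon:V^{\tens_A(n-1)}\to V$ intertwining the connections. Then
\[ \CE(\beta)=\Tr_{\int}(R_V\circ\epsilon\circ c^{\,n-3}\circ m_\beta)\]
obeys $\CE(\qn\xi)=0$ for all $\xi\in V$.
\end{proposition}
\begin{proof}
Write $\nabla_Ff=\eta\tens f'$, with summation understood. Then
\[ (\dn c)(f)=(\wedge\tens\id)\qn\cg\tens f-(\wedge\tens\id)\big(\sigma_{23}(\cg\tens\eta)+\eta\tens\cg\big)\tens f' .\]
By (\ref{sig}) the last bracket is $(1+\sigma_{12})\sigma_{23}(\cg\tens\eta)$, so $\dn c=0$. By the second Bianchi identity, $\Theta=R_V\circ\epsilon\circ c^{\,n-3}$ is then closed. The left module map $\phi:\eta\mapsto\eta\tens\xi$ has $\dn\phi=m_{\qn\xi}$. Hence $\CE(\qn\xi)=\Tr_{\int}\dn(\Theta\circ\phi)=0$.
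\end{proof}

This does not require the connection to be extendable or its curvature to be a bimodule map. On a closed oriented manifold, with $\epsilon$ the vector product, $\CE$ is a nonzero multiple of the coframe variation of the Einstein--Cartan action, and so of $\int\langle G,\beta\rangle{\rm vol}$. Deformed Einstein--Cartan equations appear in other frameworks in \cite{Cas,DGRS}.

\section{Counterexamples}\label{counter}

We give each example in its lowest dimension. To raise the dimension, take the product with flat circles or lines of either signature, with central coordinates whose differentials are graded central and parallel. The Einstein tensor then gains a block in the new directions whose quantum divergence is zero, and the proofs are unchanged.

\subsection{A pointwise obstruction}
On the region $t>0$, $t+x>0$ of $\R^3$ take
\[ g=\extd t^2+(t+x)^2\extd x^2+t^2\extd y^2,\qquad \pi^{tx}=-\pi^{xt}=\frac1{t(t+x)},\]
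with the other components of $\pi$ zero. This is Poisson since it is tangent to the surfaces of constant $y$.

\begin{theorem}\label{local}
These data, with $b=0$, define a real semiclassical deformation with quantum symmetric metric. On no nonempty open set does its Einstein tensor have a real conserved quantisation.
\end{theorem}
\begin{proof}
Put $\mu=1/t$ and $\kappa=1/(t+x)$. We use the orthonormal coframe $e^1=\extd t$, $e^2=\extd x/\kappa$, $e^3=\extd y/\mu$, with dual frame $e_k$. Then
\[ \nabla e^1=\kappa\, e^2\tens e^2+\mu\, e^3\tens e^3,\qquad \nabla e^2=-\kappa\, e^2\tens e^1,\qquad \nabla e^3=-\mu\, e^3\tens e^1 ,\]
and the nonzero derivatives of $\mu,\kappa$ are $e_1\mu=-\mu^2$, $e_1\kappa=-\kappa^2$ and $e_2\kappa=-\kappa^3$.

Let $J_k$ be the cross product with $e^k$, so that $J_1e^2=e^3$ and so on. The only curvature is $R_{23}=-R_{32}=\gamma J_1$, where $\gamma=\kappa\mu$, and $G=\gamma\, e^1\tens e^1$. Write $[kl]=e^k\tens e^l+e^l\tens e^k$. We have $\pi^{kl}=\varepsilon^{klm}(\extd y)_m$, and $\nabla\extd y=-\mu^2[13]$ is traceless. So (\ref{Lam}) gives $\Lambda^k=-(\nabla\extd y)_{kj}J_j$, that is,
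\[ \Lambda^1=\mu^2J_3,\qquad\Lambda^2=0,\qquad\Lambda^3=\mu^2J_1 .\]
It follows that $H_d=0$, so (\ref{compat}) holds with $b=0$. The nonzero $X^k_d$ are
\begin{gather*}
X^1_1=-2\mu^3J_3,\qquad X^3_1=-2\mu^3J_1,\qquad X^2_2=\kappa\mu^2J_3,\qquad X^3_2=\kappa\mu^2J_2,\\
X^3_3=2\mu^3J_3,\qquad X^1_3=-(2\mu^3+\kappa\mu^2)J_1 .
\end{gather*}
For $k=1,2,3$, the 2-form $w(e^k\tens e^k)$ is $e^1\wedge e^2$ times $-2\mu^3$, $\kappa\mu^2$ and $2\mu^3-\kappa\mu^2$ respectively. Thus $w(g)=0$ and the metric is quantum symmetric.

Next,
\[ \nabla_1G=-(\kappa+\mu)G,\qquad \nabla_2G=-\kappa^2G+\gamma\kappa[12],\qquad \nabla_3G=\gamma\mu[13].\]
Contracting the first leg of $X^k_d\nabla_kG$ with $e_d$ gives, for $d=1,2,3$ respectively,
\[ 2\gamma\mu^3(\kappa+2\mu)e^2,\qquad \gamma\kappa\mu^2(-\kappa^2e^1+2\kappa e^2),\qquad 2\gamma\mu^4e^2 .\]
Hence (\ref{A}) becomes
\[ \CA=\tfrac12\mu^3\kappa^4\,e^1-(3\mu^5\kappa+\mu^4\kappa^2+\mu^3\kappa^3)\,e^2 .\]
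Using $\cdiv(ue^1+ve^2)=e_1u+(\kappa+\mu)u+e_2v$, we find
\[ \cdiv\CA=\tfrac12\mu^3\kappa^3(6\mu^2+2\mu\kappa+3\kappa^2).\]
This is positive at every point, so Corollary~\ref{anom} applies on every open set.
\end{proof}

\subsection{An exact model on the bicrossproduct spacetime}\label{bicross}
A semiclassical calculus need not extend associatively to higher order \cite{Haw,BMpoi}. One might therefore hope that the anomaly vanishes for geometries which do extend. The next example shows that it need not.

(i) \emph{The calculus.} Let $M=\R_+\times S^1\times S^1$ have coordinates $r,x,y$ and Laurent coefficients. Let $A$ be its Moyal deformation over $\C[[\lambda]]$, with $[r,x]=\lambda$ and $y$ central. Put $f=r^{-1}$.

Let $\Omega$ be the tensor product of $A$ with the algebra on generators $\extd r,v,\extd y$ of degree one, where distinct generators anticommute and
\[ (\extd r)^2=(\extd y)^2=0,\qquad v^2=\lambda\, v\wedge\extd r .\]
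The overlaps of these relations resolve, so the eight ordered square-free monomials are a basis. Define
\[ \extd=\extd_0+[\theta,\ \},\qquad \extd_0=\extd r\,\partial_r+\extd y\,\partial_y,\qquad\theta=-\lambda^{-1}fv .\]
The graded commutator has no pole in $\lambda$. We have $\extd^2=0$ because $\extd_0\theta+\theta^2=\lambda^{-1}f^2(\extd r\wedge v+v\wedge\extd r)=0$. One finds $v=r^2\extd x$ and $\extd v=2f\extd r\wedge v$. This is a $*$-calculus with the three generators self-adjoint.

Locally $t=rx$ obeys $[r,t]=\lambda r$ and $v=r\extd t-t\extd r$. So this is the calculus of \cite{BMgra} and \cite[\S6.3]{BM} with one central coordinate added.

(ii) \emph{The classical geometry.} Let $W$ be the $\K$-span of $e^0=\extd r$, $e^1=v+\extd y$ and $e^2=\extd y$, and let $\nu(e)$ be the $e^1$-coefficient of $e\in W$. We write elements of $W$ as columns and tensors $T_{ab}e^a\tens e^b$ as matrices. The metric
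\[ g=\sum_ae^a\tens e^a=\extd r^2+(r^2\extd x+\extd y)^2+\extd y^2\]
has $\nabla e=f\sum_de^d\tens B_de$ for $e\in W$, where
\[ B_0=\begin{pmatrix}0&0&0\\0&0&1\\0&-1&0\end{pmatrix},\quad
B_1=\begin{pmatrix}0&-2&1\\2&0&0\\-1&0&0\end{pmatrix},\quad
B_2=\begin{pmatrix}0&1&0\\-1&0&0\\0&0&0\end{pmatrix}.\]
Indeed these matrices are antisymmetric, and classically $\sum_de^d\wedge B_de=2\nu(e)\extd r\wedge v$. Up to symmetries, the nonzero curvature components are $R_{0101}=-f^2$, $R_{0102}=3f^2$, $R_{0202}=-3f^2$ and $R_{1212}=f^2$. Hence
\[ G=f^2T,\qquad T=\begin{pmatrix}-1&0&0\\0&3&3\\0&3&1\end{pmatrix}.\]

(iii) \emph{The quantum geometry.} Put $\gamma=1+\frac\lambda2B_1$ and $A_d=B_d(\gamma^t)^{-1}$.

\begin{lemma}\label{model}
The metric $\cg=\gamma_{ab}e^a\tens e^b$ and the connection $\qn e=f\sum_de^d\tens A_de$, $e\in W$, define a real deformation of $(M,g)$ over $\C[[\lambda]]$.
\end{lemma}
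\begin{proof}
The inverse metric is $(e^a,e^b)=(\gamma^{-1})_{ab}$, and $\cg$ is real since $\overline\gamma=\gamma^t$. The $e^1$-coefficient of $\extd a$ is $\lambda^{-1}[a,f]$. So $\qn$ is a bimodule connection with
\[ \sigma(e\tens e')=e'\tens e+\lambda\nu(e')\sum_de^d\tens A_de .\]
For a constant matrix $S$ it follows that
\begin{equation}\label{mat}
\qn S=f\sum_de^d\tens\big(A_dS(1+\lambda A_1)^t+SA_d^t\big).
\end{equation}
As $1+\lambda A_1=\gamma(\gamma^t)^{-1}$, the bracket for $S=\gamma$ is $B_d+B_d^t=0$. Thus $\qn\cg=0$.

The product of $e,e'\in W$ is the classical one plus $\lambda\nu(e)\nu(e')v\wedge\extd r$. Writing $e=\gamma^tu$, we get
\[ \wedge\qn e=f\sum_de^d\wedge B_du=f\big(2\nu(u)-\lambda\nu(B_1u)\big)\extd r\wedge v=2f\nu(e)\extd r\wedge v=\extd e .\]
Reality of $\qn$ amounts to $\overline{A_d}+\lambda A_d\overline{A_1}=A_d$. The left side is $B_d(\gamma^t)^{-1}(\gamma^t+\lambda B_1)\gamma^{-1}$, which equals $A_d$.
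\end{proof}

These formulae are rational in $\lambda$. They also define a geometry on the algebra generated by $r^{\pm1},t,y$ for every nonzero imaginary $\lambda$ with $5\lambda^2\ne-4$. The metric is not quantum symmetric, since $\wedge\cg=-\lambda\,\extd r\wedge(3v+\extd y)$. We do not ask $\widehat G$ to be quantum symmetric either.

\begin{theorem}\label{exact}
In the deformation of Lemma~\ref{model}, the Einstein tensor has no real conserved quantisation. For the same formulae on $\R_+\times\R^2$ with smooth coefficients, no natural, scale invariant construction gives one.
\end{theorem}
\begin{proof}
By (\ref{mat}) and $\extd(f^2)=-2f^3e^0$, we have $\qn(f^2T)=f^3\sum_de^d\tens(C_d+\lambda C'_d)+O(\lambda^2)$, where
\[ C_d=[B_d,T]-2\delta_{d0}T,\qquad C'_d=\tfrac12B_dB_1T-B_dTB_1+\tfrac12TB_1B_d .\]
The last columns of $C_0,C_1,C_2$ are $(0,-8,-8)^t$, $(-4,0,0)^t$ and $(3,0,0)^t$. The entries $(C'_d)_{d2}$ for $d=0,1,2$ are $1,-\frac32,0$. Since $\gamma^{-1}=1-\frac\lambda2B_1+O(\lambda^2)$, the $e^2$-coefficient of $\Div(f^2T)$ modulo $\lambda^2$ is
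\[ \lambda f^3\Big(\sum_d(C'_d)_{d2}-\tfrac12\sum_{d,a}(B_1)_{da}(C_d)_{a2}\Big)=\lambda f^3\big(-\tfrac12+\tfrac32\big)=\lambda f^3 .\]

Suppose that $\widehat G=f^2T+\lambda G_1+O(\lambda^2)$ is real and conserved. Then $F={\rm Re}\,G_1$ is antisymmetric and $\langle\cdiv F,\extd y\rangle=-r^{-3}$. The volume density is $r^2$, so in coordinates this says
\[ \partial_r(r^2F^{ry})+\partial_x(r^2F^{xy})=-r^{-1}.\]
Averaging over the circles makes $r^{-1}$ the derivative of a Laurent polynomial, which is impossible.

In the smooth case, translations in $x$ and $y$ are automorphisms of the geometry. The map $(r,x,y)\mapsto(sr,x/s,sy)$ preserves the calculus and connection, and multiplies $\cg$ by $s^2$. A natural, scale invariant $\widehat G$ is fixed by all these maps, so $G_1$ is $f^2$ times a constant matrix. The left side of the last equation then vanishes.
\end{proof}

Here $N_0$ is invertible, so Theorem~\ref{generic} gives a natural, scale invariant, conserved quantisation. Thus reality cannot be omitted from Theorem~\ref{exact}.

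\subsection{A Kantowski--Sachs cosmology}
Finally, one might try to escape the obstruction by changing the reality condition or the order of the indices in (\ref{cons}). By a \emph{braided divergence} we mean any operator obtained as follows. Apply $\qn$ to a 2-tensor, then any word in $\sigma_{12}^{\pm1},\sigma_{23}^{\pm1}$, then $(\ ,\ )$ on two adjacent legs. We require only that modulo $\lambda$ the derivative index is one of the two contracted. This includes $\Div$ and its right-handed version.

Let $s=\pm1$, and let $(\Sigma,g_\Sigma)$ be a closed surface of Gauss curvature $-s$. On $M=\R_+\times\Sigma\times S^1$, with Laurent coefficients, take
\[ g=s\,\extd t^2+t^2g_\Sigma+\extd z^2,\qquad \pi^{tz}=-\pi^{zt}=t^2,\qquad b=\extd t\tens\extd z-\extd z\tens\extd t ,\]
with the other components of $\pi$ zero. Thus $[t,z]=\lambda t^2$. For $s=-1$ and $\Sigma=S^2$ this is a Kantowski--Sachs spacetime with positive energy density.

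\begin{theorem}\label{cosmo}
These data define a real semiclassical deformation with quantum symmetric metric. No quantisation of its Einstein tensor is annihilated by any braided divergence. On $\R_+\times\Sigma\times\R$ with smooth coefficients, the same holds for every natural, scale invariant quantisation.
\end{theorem}
\begin{proof}
All operations in Section~\ref{semi} preserve Laurent coefficients. Let indices now run over $\R_+\times\Sigma$, and put
\[ u=\extd t,\qquad P=s\,u\tens u,\qquad p=t^2g_\Sigma,\qquad f=2s/t^2 .\]
The warped product formulae give
\[ \nabla u=\frac st\,p,\qquad R_{abcd}=-f(p_{ac}p_{bd}-p_{ad}p_{bc}),\qquad G=f(P+\extd z\tens\extd z).\]
The vector field $K=t^2\partial_t$ has symmetric derivative $h=\nabla K=t(2P+p)$, and
\[ C_{dkl}:=\nabla_dh_{kl}=2s\,u_du_ku_l+u_dp_{kl}+u_kp_{dl}+u_lp_{dk}\]
is totally symmetric with trace $4u$. From (\ref{Lam}), for $\xi$ with no $z$-component,
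\[ \Lambda^z=0,\qquad \Lambda^k\extd z=h^k{}_m\extd x^m,\qquad \Lambda^k\xi=-h^{kl}\xi_l\,\extd z .\]
The curvature is tangent to $\Sigma$, so its contraction with $\pi$ vanishes. Hence $X^k_d=\nabla_d\Lambda^k$ is given by the same formulae with $\nabla_dh$ in place of $h$. Moreover $H_dG=0$, and
\[ H_dg=-R_{dkal}h^{kl}(\extd x^a\tens\extd z-\extd z\tens\extd x^a),\qquad -R_{dkal}h^{kl}=\frac{2s}t\,p_{da}=2\nabla_du_a .\]
This proves (\ref{compat}). Also $w(g)=-4u\wedge\extd z=-2\wedge b$, so the metric is quantum symmetric.

To find the anomaly we use
\[ \nabla_k(fP)_{dl}=sf'u_ku_du_l+\frac ft(p_{kd}u_l+u_dp_{kl}).\]
Since $f'=-2f/t$, this gives
\begin{equation}\label{contr}
\langle C,\nabla(fP)\rangle=s(2f'+4f/t)=0,\qquad \cdiv(fP)=0,\qquad \langle u,\extd f\rangle=-4t^{-3}.
\end{equation}
The $z$-component of (\ref{A}) is therefore
\[ \CA_z=-\langle u,\extd f\rangle-\tfrac12\big(4\langle u,\extd f\rangle-\langle C,\nabla(fP)\rangle\big)=4t^{-3}+8t^{-3}.\]

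For a general braided divergence the second contribution is unchanged, as $X^k_d\nabla_kG$ is symmetric. The first, which comes from $b$, may change sign. In addition, each letter $\sigma=\tau-\lambda X\tau$ or $\sigma^{-1}=\tau+\lambda\tau X$ in the word adds, up to sign, a contraction of $X\tens\nabla G$. Its $z$-component is an integer combination of complete contractions of $C$ with $\nabla(fP)$ or with $\extd f$. By (\ref{contr}) and the symmetry of $C$, each of these is $0$ or $-16t^{-3}$. So in all cases $\CA_z=\alpha t^{-3}$ with $\alpha\in4+8\Z$, and in particular $\alpha\ne0$.

If $G+\lambda G_1$ were annihilated, then one of the 1-forms $J=G_1(\ ,\partial_z)$ or $J=G_1(\partial_z,\ )$ would obey $\cdiv J=-\alpha t^{-3}$. The average $j(t)$ of $J^t$ over $\Sigma\times S^1$ would satisfy
\[ (t^2j)'=-\alpha/t .\]
This has no Laurent polynomial solution.

In the smooth case, translations in $z$ are automorphisms. The dilation $(t,z)\mapsto(ct,cz)$ preserves $\pi$, $\nabla$ and the operators $\Lambda$, and multiplies $\cg$ by $c^2$. A natural, scale invariant $G_1$ is therefore independent of $z$ and has $t^2j$ constant, which again contradicts the equation.
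\end{proof}

Adding a cosmological term does not affect any of the three theorems, because $\cg$ is real and parallel.

\end{document}
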